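\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,booktabs,float,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbf E}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Gal}{Gal}

\title[A short computation of the $Q_8$-HFPSS]{A short computation of the $Q_8$-homotopy fixed point spectral sequence for height $2$ Morava $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duan, Kong, Li, Lu and Wang determined the homotopy fixed point spectral sequences of height $2$ Morava $E$-theory for $Q_8$, $SD_{16}$, $G_{24}$ and $G_{48}$, and the $(*-\sigma_i)$-graded spectral sequences for the first two groups. We give a shorter proof, including the $E_\infty$-pages and the integer-graded $2$-extensions. It does not use the $C_4$-spectral sequence, norms of differentials, or Toda brackets. Almost everything follows from the Leibniz rule and the vanishing of the Tate spectral sequence.
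\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and main results}

Let $\E$ be the Morava $E$-theory of the supersingular curve $y^2+y=x^3$ over $\F_4$, and let $\W=\W(\F_4)$. At the prime $2$, the $K(2)$-local sphere is assembled from the spectra $\E^{hG}$ for finite subgroups $G$ of the Morava stabilizer group \cite{BG18}. The hardest of these to compute are those for which $G$ contains the quaternion group $Q_8$.

The homotopy fixed point spectral sequence (HFPSS) for $G_{48}$ goes back to Hopkins and Mahowald, and is essentially the spectral sequence for $tmf$. Its differentials have been derived from Toda brackets \cite{Bau08}, from a motivic comparison with the Adams spectral sequence \cite{IKLRZ}, and from synthetic Toda brackets \cite{CDvN}. Duan, Kong, Li, Lu and Wang \cite{DKLLW} gave an equivariant derivation. They also treated the degrees $*-\sigma_i$, where $\sigma_i$ is the sign representation of $Q_8$ with kernel $\langle i\rangle$. We know of no other treatment of these degrees.

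We give a new proof of their main theorems. The classes in the statements are defined in Section~\ref{sec:E2}.

\begin{thmx}[{\cite[Theorem A]{DKLLW}}]\label{thm:A}
\leavevmode
\begin{enumerate}
\item The differentials of the integer-graded $Q_8$-HFPSS for $\E$ are the $d_3$-differentials of Proposition~\ref{prop:d3} and those of Table~\ref{tab:int}. The $E_\infty$-page is given in Section~\ref{sec:Einf}, and the hidden $2$-extensions are those of Theorem~\ref{thm:ext}.
\item The differentials of the $(*-\sigma_i)$-graded $Q_8$-HFPSS for $\E$ are the $d_3$-differentials of Proposition~\ref{prop:td3} and those of Table~\ref{tab:tw}. The $E_\infty$-page is given in Section~\ref{sec:Einf}.
\end{enumerate}
In both gradings, applying $\W\otimes_{\Z_2}-$ to the pages and differentials of the $SD_{16}$-HFPSS gives the $Q_8$-HFPSS.
\end{thmx}

\begin{thmx}[{\cite[Theorem B]{DKLLW}}]\label{thm:B}
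The $G_{24}$-HFPSS for $\E$, with its $2$-extensions, is the summand of the integer-graded $Q_8$-HFPSS in which the exponent of $D$ is divisible by $3$. It is obtained from the $G_{48}$-HFPSS by applying $\W\otimes_{\Z_2}-$.
\end{thmx}

We quote three computations, all of which are also inputs to \cite{DKLLW}:
\begin{itemize}
\item the untwisted cohomology of $G_{24}$ (Theorem~\ref{thm:coh});
\item the $C_2$-HFPSS and its detection of $\bar\kappa$ (Theorem~\ref{thm:C2});
\item the $2$-local relation $4\nu=\eta^3$.
\end{itemize}
The proof in \cite{DKLLW} needs in addition the $RO(C_4)$-graded, Mackey-functor-valued $C_4$-spectral sequence of \cite{HHR17,BBHS20} with its exotic restrictions and transfers, norm structures on spectral sequences, the vanishing theorem of \cite{DLS}, and a periodicity theorem. We use none of these.

Three observations replace them. First, after $d_3$ the Tate spectral sequence has eleven generators up to units, and degrees allow each of them at most three targets. Since every class must disappear, the Leibniz rule selects all the differentials of length greater than $7$. Second, the torsion in $\pi_*\E^{hG}$ can be filtered by the \emph{sources} of Tate differentials as well as by their targets. Among the sources, the $2$-extensions are either visible or instances of $4\nu=\eta^3$. So the extension in stem $54$, which is an ingredient for a differential in \cite{Bau08} and \cite{DKLLW}, is here a corollary. Third, after $d_3$ the $(*-\sigma_i)$-graded spectral sequence is determined by its module structure and its vanishing.

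Several ideas are borrowed. From \cite{DKLLW} we take the use of the Tate spectral sequence with $\bar\kappa$ as a periodicity class, the forcing of three differentials in Proposition~\ref{prop:unit}, the Bockstein approach to the twisted $E_2$-page, the transport of differentials along the Euler class, and the argument for $d_3(e)$ in Proposition~\ref{prop:td3}. That paper also reads two hidden $\eta$-extensions off classes of negative filtration. Proposition~\ref{prop:vanish} is a cruder and more elementary form of the norm argument of Duan, Li and Shi \cite{DLS}. The derivation of $d_7$ is that of Carrick, Davies and van Nigtevecht \cite{CDvN}, based on a Leibniz rule due to Burklund. We prove each of these steps below. The vanishing line at heights above $2$ \cite[Theorem C]{DKLLW} is a separate result, which we do not treat.

\subsection{Summary of the contents}

Section~\ref{sec:prelim} sets up the spectral sequences and proves that the Tate spectral sequence vanishes. Section~\ref{sec:E2} describes the $E_2$-pages. Section~\ref{sec:int} finds the integer-graded differentials and extensions, and Section~\ref{sec:tw} finds the $(*-\sigma_i)$-graded differentials. Section~\ref{sec:Einf} records the $E_\infty$-pages.

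\section{Preliminaries}\label{sec:prelim}

\subsection{Homotopy fixed point and Tate spectral sequences}

Let $X$ be a spectrum with an action of a finite group $G$. Its HFPSS $E_r$ and its Tate spectral sequence (TateSS) $\widehat E_r$ come from the filtrations $(\tau_{\geq t}X)^{hG}$ and $(\tau_{\geq t}X)^{tG}$. A class in $H^s(G;\pi_tX)$ is placed at $(t-s,s)$; these coordinates are its stem and its filtration.

The integer-graded spectral sequences are those of $\E$, and they are multiplicative. The $(*-\sigma_i)$-graded ones, which we call \emph{twisted}, are those of $S^{\sigma_i-1}\wedge\E$. They are modules over the integer-graded ones. In both cases $d_r=0$ for even $r$.

\begin{lem}\label{lem:compare}
The map $E_r^s\to\widehat E_r^s$ is onto for $s\geq0$ and bijective for $s\geq r-1$.
\end{lem}

\begin{proof}
This standard fact holds for $r=2$. If it holds for $r$, the $d_r$-cycles surject in filtrations $s\geq 0$, and the $d_r$-cycles and $d_r$-boundaries agree in filtrations $s\geq r$. So it holds for $r+1$.
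\end{proof}

Thus the differentials of the HFPSS are the Tate differentials with source in filtration $\geq0$. Suppose that the TateSS vanishes at a finite page. Then for $s>0$ the group $E^s_\infty$ is made up of the targets of the Tate differentials $d_r$ with $r>s$, and $E^0_\infty$ is the preimage of the Tate permanent cycles.

\subsection{\texorpdfstring{The action of $G_{48}$}{The action of G48}}

We have $\pi_*\E=\W\ps{u_1}[u^{\pm1}]$ with $|u|=-2$. Put $v_1=u_1u^{-1}$, and let $\zeta\in\W$ be a primitive cube root of unity. The groups in question are
\[
G_{24}=Q_8\rtimes\langle\omega\rangle,\qquad SD_{16}=Q_8\rtimes\Gal,\qquad G_{48}=G_{24}\rtimes\Gal,
\]
where $\Gal=\Gal(\F_4/\F_2)$ acts on $\pi_*\E$ through $\W$. The group $G_{24}$ is generated by $\omega$ and $i$. They act $\W$-linearly by \cite[Appendix A]{Bea17}
\begin{equation}\label{eq:action}
\omega(u^{-1})=\zeta^2u^{-1},\quad \omega(v_1)=v_1,\quad
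i(u^{-1})=\frac{v_1-u^{-1}}{\zeta^2-\zeta},\quad
i(v_1)=\frac{v_1+2u^{-1}}{\zeta^2-\zeta}.
\end{equation}
We extend $\sigma_i$ to $SD_{16}$ by letting $\Gal$ act trivially.

The unit $D=u^{-1}(v_1^3-u^{-3})\in\pi_8\E$ is fixed by $SD_{16}$, and $\omega(D)=\zeta^2D$. It agrees with the class $D$ of \cite{DKLLW} up to a factor in $1+2\W$. An integer-graded class has \emph{weight} $n\in\Z/3$ if $\omega$ acts on it as on $D^n$.

\begin{lem}\label{lem:descent}
The differentials for $Q_8$ are $\W$-linear and commute with $\Gal$. The integer-graded ones preserve weight, and the part of weight $0$ is the spectral sequence for $G_{24}$. Applying $\W\otimes_{\Z_2}-$ to the spectral sequences for $SD_{16}$ and $G_{48}$ gives those for $Q_8$ and $G_{24}$.
\end{lem}

\begin{proof}
Linearity follows from $3\zeta^2d_r(\zeta)=d_r(1)=0$. The differentials commute with $\Gal$ and $\omega$ by naturality. Since $3$ is invertible, the cohomology of $G_{24}$ is the $\omega$-invariant part of that of $Q_8$.

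A $\W$-module $A$ with a semilinear $\Gal$-action has no higher $\Gal$-cohomology, and $\W\otimes_{\Z_2}A^{\Gal}\cong A$. So restriction induces the last isomorphism on $E_2$-pages. As $\W$ is free over $\Z_2$, it does so on all pages.
\end{proof}

This proves the Galois statements in Theorems~\ref{thm:A} and~\ref{thm:B}, and reduces the rest of Theorem~\ref{thm:B} to Theorem~\ref{thm:A}. Every class we name will be Galois invariant. Hence a differential from a named class into a copy of $\F_4$ with a named generator has coefficient $0$ or $1$.

\subsection{\texorpdfstring{The $C_2$-HFPSS and Tate vanishing}{The C2-HFPSS and Tate vanishing}}

Let $C_2$ be the center of $Q_8$ and $\sigma$ its sign representation. Write $a_V\colon S^0\to S^V$ for the Euler class of a representation $V$.

\begin{thm}[Hahn--Shi \cite{HS20}]\label{thm:C2}
The $RO(C_2)$-graded HFPSS for $\E$ has
\[
E_2=\W\ps{\bar u_1}[\bar u^{\pm1},u_{2\sigma}^{\pm1},a_\sigma]/(2a_\sigma),
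\]
with $\bar u_1,\bar u,u_{2\sigma},a_\sigma$ at $(0,0)$, $(1+\sigma,0)$, $(2-2\sigma,0)$, $(-\sigma,1)$. The subring generated by $\W\ps{\bar u_1}$, $\bar u^{\pm1}$ and $a_\sigma$ consists of permanent cycles, and
\[
d_3(u_{2\sigma})=\bar u_1\bar u a_\sigma^3,\qquad d_7(u_{2\sigma}^2)=\bar u^3a_\sigma^7.
\]
The element $\bar\kappa\in\pi_{20}S^0$ has nonzero image in $\pi_{20}\E^{hC_2}$.
\end{thm}

The last statement rests on \cite{LSWX19}. The theorem is stated in \cite{HS20} for the Honda formal group. That group becomes isomorphic to ours after extending the residue field, which changes the $C_2$-HFPSS only by a faithfully flat base change. We use three consequences.

\begin{enumerate}
\item[(C1)] The integer-graded $\widehat E_2$-page for $C_2$ is an integral domain. On it $d_3(v_1^2)=h_1^3\neq0$, where $v_1^2=\bar u_1^2\bar u^2u_{2\sigma}$ and $h_1=\bar u_1\bar u a_\sigma$ is the Bockstein of $v_1$. Also $d_3$ vanishes at $(m,s)$ when $8\mid m-s$.
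\item[(C2)] The unit of the TateSS is hit by $d_7$. By Lemma~\ref{lem:compare}, $E_8$ vanishes in filtrations $\geq7$, so $a_\sigma^7=0$ in homotopy.
\item[(C3)] The image of $\bar\kappa$ is detected in filtration $4$, the only positive filtration available in stem $20$.
\end{enumerate}

From now on $F^t=(\tau_{\geq t}\E)^{tQ_8}$.

\begin{prop}\label{prop:vanish}
The unit of $\pi_0F^0$ maps to zero in $\pi_0F^{-26}$. Hence $\E^{tQ_8}\simeq0$, and the $Q_8$-TateSS has $\widehat E_{28}=0$ in both gradings.
\end{prop}

\begin{proof}
Inducing $\sigma$ to $Q_8$ gives the quaternions $\HH$. Since $Q_8$ acts on $\E$ by $\mathbb E_\infty$-maps, there is a multiplicative norm
\[
\pi_0(S^{7\sigma}\wedge\E)^{hC_2}\longrightarrow\pi_0(S^{7\HH}\wedge\E)^{hQ_8}.
\]
It sends $0$ to $0$ and $a_\sigma^7$ to $a_\HH^7$. So $a_\HH^7=0$ by (C2).

The cofiber of $S^{7\HH}\wedge\tau_{\geq-26}\E\to S^{7\HH}\wedge\E$ has no homotopy in positive degrees, and neither do its homotopy fixed points. Therefore $a_\HH^7$ is already zero in $\pi_0(S^{7\HH}\wedge\tau_{\geq-26}\E)^{hQ_8}$. The group $Q_8$ acts freely on the unit sphere of $\HH$, so $a_\HH$ induces an equivalence on Tate constructions. This proves the first claim. It says that the unit is hit by some $d_r$ with $r\leq27$, and the rest follows.
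\end{proof}

\section{\texorpdfstring{The $E_2$-pages}{The E2-pages}}\label{sec:E2}

\subsection{The integer-graded page}

Let $k$ be the image of a generator of $H^4(Q_8;\Z)=\Z/8$. It lies at $(-4,4)$ and is invertible in Tate cohomology. Let $c_4\equiv v_1^4 \pmod 2$ be the usual modular form, and put
\[
g=kD^3,\qquad j=c_4D^{-1},\qquad \Lambda=\F_4\ps{j}[k^{\pm1},D^{\pm1}].
\]
So $g$ lies at $(20,4)$ and $j$ at $(0,0)$. A \emph{monomial} is a class $g^mD^n$ with $m,n\in\Z$.

The following is a purely algebraic computation. Part (1) is in Henn's appendix to \cite{Bea17}. Part (2) is in \cite[Section 7]{Bau08}; see also \cite[Section 2]{BG18}. These references treat $G_{24}$ or $G_{48}$. To pass to $Q_8$ one adjoins $D$, since multiplication by $D$ permutes the three weight summands.

\begin{thm}\label{thm:coh}
\leavevmode
\begin{enumerate}
\item The ring $\widehat H^*(Q_8;\pi_*\E/2)$ is generated over $\Lambda$ by $v_1,h_1,h_2,x,y$ at $(2,0)$, $(1,1)$, $(3,1)$, $(-1,1)$, $(-1,1)$. The class $h_1$ is the Bockstein of $v_1$. The relations are
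\begin{gather*}
v_1h_2=v_1^2x=v_1y=h_1h_2=xy=0,\qquad v_1^4=jD,\qquad h_1^4=v_1^4k,\\
h_2x=v_1h_1x,\quad h_1y=v_1x^2,\quad h_2^2=Dy^2,\quad h_2^3=Dh_1^2x,\quad h_2^2y=Dx^3.
\end{gather*}
\item We have $H^0(Q_8;\pi_0\E)=\W\ps j$. The ring $H=\widehat H^*(Q_8;\pi_*\E)$ is generated over $\W\ps j[k^{\pm1},D^{\pm1}]/(8,2j)$ by $h_1,h_2,\mu,c,d$ at $(1,1)$, $(3,1)$, $(5,1)$, $(8,2)$, $(14,2)$. These reduce to $h_1$, $h_2$, $v_1^2h_1$, $Dh_1x$, $D^2x^2$. Among the relations are
\[
2h_1=2\mu=h_1h_2=0,\qquad h_1c=h_2^3,\qquad h_2^2d=4g,\qquad h_1^4=kDj.
\]
The ideal $I=(2,h_2,c,d)$ is annihilated by $j$. It is the direct sum of the monomial multiples of
\[
\W/4\{2,\ h_2\}\oplus\F_4\{h_2^2,\ h_2^3,\ c,\ d,\ h_1d,\ h_2d\}.
\]
The quotient $H/I$ is free over $\Lambda$ on $h_1^l$ and $\mu h_1^l$ for $0\leq l\leq3$.
\end{enumerate}
The classes $v_1,k,h_1,h_2,Dx,D^2y,\mu,c,d$ are Galois invariant and have weight $0$. The classes $h_1$ and $h_2$ are the images of the Adams--Novikov classes that detect $\eta$ and $\nu$.
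\end{thm}

\subsection{\texorpdfstring{The $(*-\sigma_i)$-graded page}{The twisted page}}

Let $M=\widehat H^*(Q_8;\pi_*\E\otimes\sigma_i)$. Modulo $2$ the twist disappears, so $M$ has a reduction map to the ring of Theorem~\ref{thm:coh}(1).

\begin{prop}\label{prop:M}
There are Galois invariant classes $a,b,e,v\in M$ at $(-1,1)$, $(6,2)$, $(1,1)$, $(4,0)$ with reductions
\[
x+y,\qquad D(x^2+y^2),\qquad h_1+v_1x,\qquad v_1^2.
\]
The class $a$ is the Euler class $a_{\sigma_i}$, and
\begin{equation}\label{eq:rel}
h_1b=ca,\qquad h_2b=Dh_1^2a,\qquad da=Dh_2^2a,\qquad h_2^3a=2kDv.
\end{equation}
The submodule $N\subset M$ annihilated by $j$ has as an $\F_4$-basis the monomial multiples of
\[
a,\quad h_1a,\quad h_1^2a,\quad h_2a,\quad h_2^2a,\quad h_2^3a,\quad b,\quad h_1b.
\]
The quotient $M/N$ is free over $\Lambda$ on $h_1^lv$ and $h_1^le$ for $0\leq l\leq3$.
\end{prop}

\begin{proof}
The untwisted mod $2$ Bockstein $\beta$ preserves weight and $v_1$-power torsion. So $\beta x$ is a multiple of $y^2$, and $\beta y$ is a multiple of $x^2$. Applying $\beta$ to $h_2x=v_1h_1x$ and $v_1y=0$ gives $\beta x=y^2$ and $\beta y=x^2$.

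The class $w_1=w_1(\sigma_i)$ is Galois invariant, satisfies $\beta w_1=w_1^2$, and is nonzero even modulo $(2,u_1)$. The group at $(-1,1)$ is $\F_4\{x,y\}\oplus\F_4\ps j\{v_1^3h_1D^{-1}\}$, and its only element with these properties is $x+y$. So $w_1=x+y$.

Let $B\colon\widehat H^s(Q_8;\pi_*\E/2)\to M^{s+1}$ be the integral Bockstein. It is $H$-linear, and its reduction is $\delta z=\beta z+w_1z$. Up to monomials, the mod $2$ ring has a topological basis consisting of the $v_1^nh_1^l$ with $n\geq0$ and $0\leq l\leq3$, together with
\begin{gather*}
h_2,\ x,\ v_1x,\ y;\qquad h_1x,\ h_1y,\ h_2x,\ h_2y,\ x^2,\ y^2;\\
h_1^2x=h_2y^2,\quad h_1^2y=h_2x^2,\quad h_1x^2,\quad x^3=y^3.
\end{gather*}
The map $\delta$ kills the last four classes. It acts by
\begin{align*}
1&\mapsto x+y, & h_1,\ v_1x&\mapsto h_1x+h_1y, & h_1^2,\ h_2x,\ h_2y&\mapsto h_1^2x+h_1^2y,\\
v_1&\mapsto h_1+v_1x, & v_1h_1&\mapsto h_1^2+h_2x, & h_1x,\ h_1y&\mapsto h_1x^2,\\
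x,\ y&\mapsto x^2+y^2, & h_2&\mapsto h_2x+h_2y, & x^2,\ y^2&\mapsto x^3,
\end{align*}
and it sends each remaining $v_1^nh_1^l$ to $nv_1^{n-1}h_1^{l+1}$. Hence its homology has basis $v_1^2$ and $h_1^2x$, up to monomials.

As $8M=0$, the $\W$-module $M$ is a direct sum of cyclic modules. A summand $\W/2$ contributes nothing to the homology of $\delta$. A larger summand in filtration $s$ contributes one class in filtration $s$ and one in filtration $s-1$. So up to monomials there is exactly one larger summand. Its generator reduces to $v_1^2$ modulo $\operatorname{im}\delta$, and the image of reduction is spanned by $\operatorname{im}\delta$ and the monomial multiples of $v_1^2$.

Put $v=u^{-2}+i(u^{-2})$, which reduces to $v_1^2$ by \eqref{eq:action}. Rationally, the symmetric square of $\W\{u^{-1},v_1\}$ is the sum of the three nontrivial characters of $Q_8$. Since $v$ is fixed by $i$, it is an invariant of $\pi_4\E\otimes\sigma_i$, and the additive norm of $u^{-2}$ in this module is $4v$. So the larger summand can be taken to be $\W/4\{v\}$. The class $B(h_1^2x)$ is nonzero and has zero reduction, so it equals $2kv$.

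Put $a=B(1)$, $b=B(Dx)$ and $e=B(v_1)$. The relations \eqref{eq:rel} follow from the linearity of $B$ and from $B\delta=0$. For example,
\[
da=B(D^2x^2)=B(D^2y^2)=Dh_2^2a.
\]
Likewise $ja=jb=0$. The generators listed in the statement, other than $h_2^3a$, reduce to a basis of the image of reduction, and the monomial multiples of $h_2^3a$ span $2M$. This gives the structure of $N$ and $M/N$. Finally, the Euler class reduces to $w_1$, so it equals $a$.
\end{proof}

We put $f=h_1e$. In the notation of \cite{DKLLW}, a twisted class is written as its reduction times $u_{\sigma_i}$. Thus
\[
f=\{h_1^2+xh_1v_1\}u_{\sigma_i},\qquad ca=Dx^2h_1u_{\sigma_i},\qquad da=D^2x^3u_{\sigma_i}.
\]

\section{Computation of the integer-graded spectral sequence}\label{sec:int}

We work in the $Q_8$-TateSS. The classes $h_1$ and $h_2$ are permanent cycles, since they come from the sphere.

\subsection{General properties}

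\begin{prop}\label{prop:d3}
We have $d_3(\mu)=h_1^4$, and $d_3$ vanishes on $k,D,c,d$ and on $\W\ps j$. The page $\widehat E_5$ is the direct sum of the monomial multiples of
\begin{equation}\label{eq:E5}
\W/8\{1\}\oplus\W/4\{h_2\}\oplus\F_4\{h_1,\ h_1^2,\ h_1^3,\ h_2^2,\ h_2^3,\ c,\ d,\ h_1d,\ h_2d\}.
\end{equation}
The class $g$ is a permanent cycle.
\end{prop}

\begin{proof}
By (C1), restriction to $C_2$ maps $H$ to a domain. It is injective on $\F_4\ps j$ and nonzero on $h_1$ and $\mu$. In each bidegree $H/I$ has rank at most one over $\F_4\ps j$, so the kernel of restriction is $I$. Therefore (C1) gives the stated values of $d_3$ modulo $I$.

In the target bidegrees of $k,D,c,\mu$, the ideal $I$ is spanned by $kh_1dD^{-2}$, $h_1dD^{-1}$, $kh_2D$, $2kD$ respectively. Each has the wrong weight. In the target bidegree of $d$ the ideal is zero. This proves the formulas for these five classes. It follows that $j=h_1^4/kD$ is a cycle, and that $d_3(j\varphi)\in jI=0$ for every $\varphi\in\W\ps j$. Finally $d_3(\mu h_1^l)=kDjh_1^l$, which gives \eqref{eq:E5}.

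The image of $\bar\kappa$ in $\pi_{20}\E^{hQ_8}$ is torsion, and has filtration at most $4$ by (C3). There is nothing at $(20,2)$, so it is detected by some $\varphi(j)g$. On $\widehat E_5$ this class equals $\varphi(0)g$. Its restriction to $C_2$ is nonzero, so $\varphi(0)$ is a unit.
\end{proof}

In particular $v_1^6=\mu h_1^3/k$ satisfies $d_3(v_1^6)=v_1^4h_1^3$.

Since $g$ is an invertible permanent cycle, \emph{we suppress powers of $g$ while computing differentials}. They can be recovered from the filtration.

\begin{lem}\label{lem:poss}
Let $z$ be a generator in \eqref{eq:E5}. A nonzero $d_r$ with $r\geq5$ on a multiple of $zD^n$ has as its value a multiple of $z'D^{n-q}$, for an entry $z'\,(r,q)$ in the row of $z$ below.
\[
\begin{array}{lrr@{\qquad}lll}
\toprule
z&s&w&\multicolumn{3}{l}{\text{possible targets}}\\
\midrule
1&0&0&h_2\ (5,3)&h_1^3\ (7,3)&h_1d\ (19,12)\\
h_1&1&-4&c\ (9,6)&1\ (23,15)&\\
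h_2&1&-2&h_2^2\ (5,3)&d\ (13,9)&h_1^2\ (25,15)\\
h_1^2&2&-8&h_2^3\ (9,6)&h_2d\ (17,12)&h_1\ (23,15)\\
h_2^2&2&-4&h_2^3\ (5,3)&h_2d\ (13,9)&h_1\ (19,12)\\
c&2&-2&h_1d\ (9,6)&h_2\ (19,12)&h_1^3\ (21,12)\\
d&2&4&h_2d\ (5,3)&h_1\ (11,6)&h_2^3\ (21,12)\\
h_1^3&3&-12&d\ (11,9)&h_1^2\ (23,15)&h_2^2\ (27,18)\\
h_2^3&3&-6&1\ (13,9)&c\ (23,15)&\\
h_1d&3&0&h_1^2\ (11,6)&h_2^2\ (15,9)&d\ (23,15)\\
h_2d&3&2&1\ (5,3)&c\ (15,9)&\\
\bottomrule
\end{array}
\]
\end{lem}

\begin{proof}
For a class at $(m,s)$ put $w=m-5s$. Then $w(g)=0$, $w(D)=8$, and $d_r$ lowers $w$ by $5r+1$. Degrees and weights therefore require
\[
r\equiv s(z')-s(z)\pmod4,\qquad 8q=5r+1-w(z)+w(z'),\qquad 3\mid q.
\]
The last two conditions determine $r$ modulo $24$, and $r\leq27$ by Proposition~\ref{prop:vanish}. The table lists all solutions with $r$ odd.
\end{proof}

Every class must eventually support a differential or be hit. We use this fact and the table throughout the next subsection.

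\subsection{Differentials}

\begin{prop}\label{prop:unit}
There are nonzero differentials
\[
d_5(h_2dD^3)=4,\qquad d_{13}(h_2^3D^9)=2,\qquad d_{23}(h_1D^{15})=1.
\]
Hence $\widehat E_{24}=0$ in both gradings.
\end{prop}

\begin{proof}
The module $\W/8\{1\}$ has length $3$ and consists of permanent cycles, so all of it is hit. The table offers three sources, each of length $1$. So all three differentials occur, and each hits the socle of what remains.
\end{proof}

\begin{prop}\label{prop:d5}
After a choice of sign for $h_2$, we have $d_5(zD^n)=n\,h_2zD^{n-3}$ for every generator $z$ in \eqref{eq:E5}.
\end{prop}

\begin{proof}
Write $d_5(D)=\theta h_2D^{-2}$ with $\theta\in\Z/4$. If $\theta$ were even, $h_2D^9$ would survive to $\widehat E_{13}$. Then $d_{13}(h_2^3D^9)=h_2^2\,d_{13}(h_2D^9)$ would be a multiple of $h_2^2d=4$, which is zero on that page. This contradicts Proposition~\ref{prop:unit}. So we may take $\theta=1$.

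Write $d_5(d)=\lambda h_2dD^{-3}$ with $\lambda\in\F_2$. Then $d_5(h_2dD^3)=4(\lambda+3)$ is nonzero, so $\lambda=0$. By the table $d_5(c)=0$. Now apply the Leibniz rule.
\end{proof}

For $d_7$ we use two filtration degrees at once. For even $t$ there is an exact sequence
\[
\pi_*(F^{t+2}/F^{t+4})\xrightarrow{\ \iota\ }\pi_*(F^t/F^{t+4})\longrightarrow\pi_*(F^t/F^{t+2}),
\]
whose outer terms are parts of $\widehat E_2$. We call the image of an element under the second map its \emph{leading term}. Every $d_3$-cycle is a leading term.

\begin{lem}\label{lem:4nu}
If $z$ is a monomial and $\xi\in\pi_*(F^t/F^{t+4})$ has leading term $2h_2z$, then $2\xi=\iota(h_1^3z)$.
\end{lem}

\begin{proof}
The relation $4\nu=\eta^3$ holds in $\pi_3(\tau_{\geq4}\E)^{hQ_8}$, because this group injects into $\pi_3\E^{hQ_8}$. Choose $\tilde z$ with leading term $z$. Then $\xi-2\nu\tilde z$ is the image under $\iota$ of a class of filtration $3$ modulo $4$. Such classes are killed by $2$. So $2\xi=4\nu\tilde z=\eta^3\tilde z=\iota(h_1^3z)$.
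\end{proof}

\begin{prop}\label{prop:d7}
If $mn\equiv4\pmod8$, then $d_7(mD^n)=h_1^3D^{n-3}$. These differentials generate all $d_7$-differentials.
\end{prop}

\begin{proof}
The boundary maps $\partial\colon\pi_*(F^t/F^{t+4})\to\pi_{*-1}(F^{t+4}/F^{t+8})$ form a derivation of the graded commutative ring $\bigoplus_t\pi_*(F^t/F^{t+4})$; compare \cite[Section 2.5]{CDvN}. Indeed, take relative cells in $(F^t,F^{t+4})$ and $(F^{t'},F^{t'+4})$. The boundary of their product has two faces, which give the two terms of the Leibniz rule, and the intersection of the faces maps to $F^{t+t'+8}$.

Let $\tilde D$ have leading term $D$. It is a unit, since the image of $\iota$ is a square-zero ideal. By Proposition~\ref{prop:d5}, the element $\xi=\frac{mn}2\tilde D^{n-1}\partial\tilde D$ has leading term $2h_2D^{n-3}$. So
\[
\partial(m\tilde D^n)=2\xi=\iota(h_1^3D^{n-3}),
\]
which is the stated differential. The classes $2D^4$ and $D^8$ are then $d_7$-cycles. By the table, only multiples of the $D^n$ can support a $d_7$.
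\end{proof}

The page $\widehat E_9$ is therefore spanned by the following classes. Those of the first family generate copies of $\W/4$, and the others generate copies of $\F_4$.
\begin{equation}\label{eq:E9}
\begin{gathered}
D^{8m},\quad 2D^{8m+4},\quad h_1^3D^{8m+5},\quad 2h_2D^{4m+1},\quad h_2^3D^{2m+1},\quad dD^{2m},\\
h_1D^m,\quad h_1^2D^m,\quad cD^m,\quad h_1dD^m\qquad(m\in\Z).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:d9}
There are nonzero differentials, with congruences taken modulo $4$:
\begin{align*}
d_9(h_1D^n)&=cD^{n-6}&&(n\equiv1,2),& d_{11}(dD^n)&=h_1D^{n-6}&&(n\equiv2),\\
d_9(cD^n)&=h_1dD^{n-6}&&(n\equiv1,2),& d_{11}(h_1dD^n)&=h_1^2D^{n-6}&&(n\equiv1,2),\\
d_9(h_1^2D^n)&=h_2^3D^{n-6}&&(n\equiv1).
\end{align*}
There are no other $d_9$-differentials.
\end{prop}

\begin{proof}
Write $d_9(h_1D^n)=\alpha_ncD^{n-6}$ with $\alpha_n\in\F_2$. Then $d_9(h_1^2D^n)=\alpha_nh_2^3D^{n-6}$.

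\emph{Step 1: $\alpha_n=0$ for $n\equiv0,3$, and $\alpha_n=\alpha_2$ for $n\equiv1,2$.}
When $m+n$ is odd, $h_2^3D^{m+n-6}$ is nonzero on $\widehat E_9$. The Leibniz rule for $h_1D^m\cdot h_1D^n$ then gives $\alpha_{m+n}=\alpha_m+\alpha_n$. Hence $\alpha_{n+2}=\alpha_n+\alpha_2$ for odd $n$. The same holds for even $n$, because $\alpha_{n+2}+\alpha_1=\alpha_{n+3}=\alpha_n+\alpha_3$. Finally $\alpha_0=0$, and $\alpha_{15}=0$ by Proposition~\ref{prop:unit}.

\emph{Step 2: $d_9(cD^n)\neq0$ for $n\equiv1,2$.}
Otherwise $cD^n$ and $h_1D^{9-n}$ would both be $d_9$-cycles, and by the table both would survive to $\widehat E_{19}$. But their product $h_2^3D^9$ supports a nonzero $d_{13}$.

\emph{Step 3: $d_9(cD^n)=0$ for $n\equiv0$.}
By the table and \eqref{eq:E9}, the class $h_2^3D^{n+15}$ either hits $cD^n$ by a $d_{23}$ or is hit by a $d_9$. In the second case $\alpha_2=1$, so $h_1D^{n+6}$ hits $cD^n$. In both cases $cD^n$ is a boundary.

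\emph{Step 4: $d_{11}(dD^n)=h_1D^{n-6}$ for $n\equiv2$.}
By Step 3, $h_1dD^n$ is not hit by a $d_9$. Its other possible source is a multiple of $D^{n+12}$, and its possible targets after $d_{11}$ are $h_2^2D^{n-9}$ and $dD^{n-15}$. None of these occurs in \eqref{eq:E9}. So $h_1\cdot dD^n$ supports a nonzero $d_{11}$, and therefore so does $dD^n$.

\emph{Step 5: $\alpha_2=1$.}
Whenever $\alpha_m=0$, multiplying $d_{11}(dD^2)=h_1D^{-4}$ by $h_1D^m$ gives
\[
d_{11}(h_1dD^{m+2})=h_1^2D^{m-4}.
\]
The target is nonzero, as no shorter differential can hit it. Taking $m\equiv0,3$ gives the remaining $d_{11}$-differentials in the statement. If $\alpha_2=0$, we could also take $m=2$. This is impossible, because $h_1dD^4=d_9(cD^{10})$ by Step 2.

Now $cD^n$ is a $d_9$-boundary for $n\equiv0,3$, so $d_9$ is known on all its possible sources.
\end{proof}

\begin{prop}\label{prop:d13}
The class $D^8$ is a permanent cycle. The remaining differentials are
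\[
d_{13}(2h_2D^n)=dD^{n-9},\qquad d_{13}(h_2^3D^n)=2D^{n-9}\qquad(n\equiv1\bmod4),
\]
and the products with powers of $D^8$ of
\[
d_{23}(h_1D^{15})=1,\qquad d_{23}(h_1^2D^{18})=h_1D^3,\qquad d_{23}(h_1^3D^{21})=h_1^2D^6.
\]
\end{prop}

\begin{proof}
No class $cD^m$ survives to $\widehat E_{11}$. So for $n\equiv1\pmod4$, the table and \eqref{eq:E9} leave the classes $2h_2D^n$ and $h_2^3D^n$ only one way to disappear, namely by the stated $d_{13}$.

The classes still unaccounted for are $D^{8m}$, $h_1D^{4m+3}$, $h_1^2D^{4m+2}$ and $h_1^3D^{8m+5}$, each generating a copy of $\F_4$. Only $d_{23}$ is possible among them. The classes $D^8$ and $h_1D^3$ have no target left, so they are permanent cycles. Multiplying $d_{23}(h_1D^{15})=1$ by their powers accounts for all four families.
\end{proof}

\subsection{Extension problem}

\begin{thm}\label{thm:ext}
The hidden $2$-extensions in the integer-graded $Q_8$-HFPSS are exactly the following:
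\begin{enumerate}
\item from $2h_2D^n$ to $h_1^3D^n$, for $n\not\equiv1\pmod4$;
\item from $h_2^2D^n$ to $g^2dD^{n-6}$, for $n\equiv2\pmod4$;
\item from $g^ldD^n$ to $g^{l+3}h_1^2D^{n-6}$, for $n\equiv4\pmod8$ and $l=0,1,2$.
\end{enumerate}
\end{thm}

\begin{proof}
The permanent cycle $D^8$ permutes the three weights, so it suffices to treat $G_{24}$. In this proof $F^t$ refers to $G_{24}$. The zero line is torsion free and supports no hidden extension. So we need only study the subgroup $T_m\subset\pi_m\E^{hG_{24}}$ of positive filtration.

By connectivity, and because $\E^{tG_{24}}\simeq0$,
\[
T_m\cong\pi_m(\tau_{\geq m+1}\E)^{hG_{24}}\cong\pi_mF^{m+1}\cong\pi_{m+1}(\tau_{\leq m}\E)^{tG_{24}}.
\]
For $t\leq m+1$, let $K^t\subset T_m$ be the image of $\pi_{m+1}(F^t/F^{m+1})$. These subgroups form a finite filtration by Proposition~\ref{prop:vanish}. The long exact sequences identify $K^t/K^{t+1}$ with the classes at $(m+1,t-m-1)$ that support no differential into filtration $\leq0$, modulo permanent cycles.

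So $T_m$ has two filtrations. Consider the Tate differentials that go from negative to positive filtration and end in stem $m$. Their targets form the layers of the usual filtration, and their sources form the layers of $K^\bullet$. By the definition of a differential, each target detects an element of the $K^t$ that corresponds to its source.

Sources in filtration $-1$ or $-2$ form the smallest term of $K^\bullet$, and this term is killed by $2$. So their targets support no hidden $2$-extension. This applies to all targets of $d_3$, and to $h_2^3D^n$ and $h_2dD^n$ for even $n$. The targets of $d_3$ cannot receive an extension either, since they have filtration $1$ or $2$.

The last column of Table~\ref{tab:int} lists the stems of all targets of longer differentials. Such targets occur in two different filtrations only in stems congruent to $3$ modulo $24$, and in stems $54$, $65$, $105$, $110$, $130$, $150$ modulo $192$. In stems $65$ and $105$ the lower classes are $h_2dD^6$ and $h_2^3D^{12}$, so there is no extension. In the other stems the sources of these differentials are as follows.
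\[
\begin{array}{ll}
\toprule
m&\text{sources}\\
\midrule
8n+3,\ 3\mid n&\text{the multiples of }g^{-1}D^{n+3}\\
54&g^{-1}h_2D^9,\quad 2g^{-1}h_2D^9\\
110&2g^{-3}h_2D^{21},\quad g^{-3}h_1^3D^{21}\\
130&2g^{-2}h_2D^{21},\quad g^{-2}h_1^3D^{21}\\
150&g^{-1}h_2D^{21},\quad 2g^{-1}h_2D^{21},\quad g^{-1}h_1^3D^{21}\\
\bottomrule
\end{array}
\]
Among these stems only $130$ contains targets of $d_3$. There $K^{130}$ maps isomorphically onto the layer of filtration $2$, so it splits off and may be discarded.

In each row, multiplication by $2$ carries each copy of $\F_4$ isomorphically to the next. This is either visible or an instance of Lemma~\ref{lem:4nu}. Hence the group in question is $\W/2^\ell$, where $\ell$ is its length. So multiplication by $2$ also carries each copy of $\F_4$ in the usual filtration to the next. This gives (1) from the first row, (2) from stems $54$ and $150$, and (3) from stems $110$, $130$ and $150$.
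\end{proof}

\subsection{Summary of differentials}

Table~\ref{tab:int} collects Propositions~\ref{prop:d5}--\ref{prop:d13}, with the powers of $g$ restored. Multiplying its rows by elements of $\W$ and by $g^m$ gives every differential of length at least $5$. Here $m\in\Z$ in the TateSS, and $m\geq0$ in the HFPSS.

The column $l$ lists the exponents that, substituted for the exponent of $g$ in the target, give a class of filtration $0<s<r$. The last column lists the stems of those classes that have weight $0$. Moduli are in parentheses.

\begin{table}[H]
\small
\caption{Integer-graded differentials}\label{tab:int}
$\begin{array}{rlllll}
\toprule
r&\text{source}&\text{target}&n&l&\text{stems for }G_{24}\\
\midrule
5&D^n&n\,gh_2D^{n-3}&1,2,3\ (4)&0&3,27,51\ (96)\\
 &h_2D^n&gh_2^2D^{n-3}&1\ (2)&0&6\ (48)\\
 &h_2^2D^n&gh_2^3D^{n-3}&1\ (2)&0&9\ (48)\\
 &dD^n&gh_2dD^{n-3}&1\ (2)&0&17\ (48)\\
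 &h_2dD^n&4g^2D^{n-3}&1\ (2)&1&20\ (48)\\
\midrule
7&\frac4{\gcd(n,4)}D^n&gh_1^3D^{n-3}&1,\dots,7\ (8)&0&3,27,\dots,147\ (192)\\
\midrule
9&h_1D^n&g^2cD^{n-6}&1,2\ (4)&0,1&8,28,32,52\ (96)\\
 &h_1^2D^n&g^2h_2^3D^{n-6}&1\ (4)&0,1&33,53\ (96)\\
 &cD^n&g^2h_1dD^{n-6}&1,2\ (4)&0,1&15,35,39,59\ (96)\\
\midrule
11&dD^n&g^3h_1D^{n-6}&2\ (4)&0,1,2&1,21,41\ (96)\\
 &h_1dD^n&g^3h_1^2D^{n-6}&1,2\ (4)&0,1,2&2,22,26,42,46,66\ (96)\\
\midrule
13&2h_2D^n&g^3dD^{n-9}&1\ (4)&0,1,2&14,34,54\ (96)\\
 &h_2^3D^n=h_1cD^n&2g^4D^{n-9}&1\ (4)&1,2,3&20,40,60\ (96)\\
\midrule
23&h_1D^n&g^6D^{n-15}&7\ (8)&1,\dots,5&20,40,\dots,100\ (192)\\
 &h_1^2D^n&g^6h_1D^{n-15}&2\ (8)&0,\dots,5&25,45,\dots,125\ (192)\\
 &h_1^3D^n&g^6h_1^2D^{n-15}&5\ (8)&0,\dots,5&50,70,\dots,150\ (192)\\
\bottomrule
\end{array}$
\end{table}

\section{\texorpdfstring{The $(*-\sigma_i)$-graded computation}{The twisted computation}}\label{sec:tw}

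We work in the twisted TateSS, which has $\widehat E_{24}=0$ by Proposition~\ref{prop:unit}. The Euler class $a$ is a permanent cycle. So multiplication by $a$ is a map from the integer-graded TateSS to the twisted one.

\begin{prop}\label{prop:td3}
We have $d_3(v)=h_1^2e$, $d_3(e)=2kv$ and $d_3(a)=d_3(b)=0$. The page $\widehat E_5$ has as an $\F_4$-basis the monomial multiples of
\[
a,\quad h_1a,\quad h_2a,\quad f,\quad b,\quad h_1^2a,\quad ca,\quad da.
\]
\end{prop}

\begin{proof}
The group at $(3,3)$ is $\F_4\ps j\{h_1^2e\}$. Restriction to $C_2$ is injective on it, and sends $v$ to $v_1^2$ and $e$ to $h_1$. So $d_3(v)=h_1^2e$ by (C1). Since $d_3$ commutes with $j$, it preserves $N$. As $N$ vanishes at $(5,5)$, we get $d_3(b)=0$.

Apply $d_5$ to the relation $da=Dh_2^2a$. By Proposition~\ref{prop:d5}, this shows that $h_2^3a=2kDv$ is zero on $\widehat E_5$. So $2kv$ is hit by a $d_3$ from the group $\F_4\ps j\{e\}$ at $(1,1)$. The multiples of $je$ are boundaries, since $d_3(h_1^2v)=kDje$. Hence $d_3(e)=2kv$. The description of $\widehat E_5$ now follows from Proposition~\ref{prop:M}.
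\end{proof}

We again suppress powers of $g$. The first two conditions in the proof of Lemma~\ref{lem:poss} still apply, but there are no weights. They allow the following differentials, together with those obtained by adding multiples of $(8,5)$ to $(r,q)$, subject to $r\leq23$.
\begin{equation}\label{eq:tposs}
\begin{array}{lrr@{\qquad}ll}
\toprule
z&s&w&\multicolumn{2}{l}{\text{possible targets }z'\ (r,q)}\\
\midrule
a&1&-6&f,\,h_2a\ (5,3)&b\ (9,6)\\
h_1a&2&-10&a\ (7,5)&ca\ (9,6)\\
f,\,h_2a&2&-8&da\ (5,4)&h_1^2a\ (9,5)\\
b&2&-4&h_1^2a\ (5,2)&da\ (9,6)\\
h_1^2a&3&-14&h_1a\ (7,5)&\\
ca&3&-8&b\ (7,5)&f,\,h_2a\ (11,7)\\
da&3&-2&h_1a\ (11,6)&\\
\bottomrule
\end{array}
\end{equation}

\begin{prop}\label{prop:tw}
The twisted differentials of length at least $5$ are those of Table~\ref{tab:tw}.
\end{prop}

\begin{proof}
Congruences are modulo $4$ unless stated otherwise. Recall that $\alpha_n=1$ for $n\equiv1,2$ and $\alpha_n=0$ otherwise.

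\emph{Step 1: multiples of $a$.}
Each possible source of a $d_7$ is $a$ times a $d_7$-cycle, so $d_7=0$. Proposition~\ref{prop:d9} gives
\[
d_9(h_1aD^n)=\alpha_n\,caD^{n-6}\quad(\text{all }n),\qquad d_{11}(daD^n)=h_1aD^{n-6}\quad(n\equiv2).
\]
The classes $caD^{n-6}$ and $h_1aD^{n-6}$ are nonzero on these pages, because by \eqref{eq:tposs} nothing can hit them earlier.

\emph{Step 2: the $d_5$-differentials.}
For even $n$ the class $aD^n$ survives to $\widehat E_9$, and Step 1 gives
\[
h_1\,d_9(aD^n)=\alpha_n\,h_1bD^{n-6}.
\]
So $d_9(aD^n)=\alpha_nbD^{n-6}$. Taking $n=6$ shows that $d_5(b)=0$.

Since $daD^2$ supports a nonzero $d_{11}$, it is not hit by $fD^6$. So $d_5(fD^6)=0$, and hence $d_5(f)=0$. Now Proposition~\ref{prop:d5} and the relations $h_2f=0$ and \eqref{eq:rel} determine $d_5$. The page $\widehat E_9$ has basis
\[
aD^{2m},\quad bD^{2m},\quad h_1^2aD^{2m},\quad daD^{2m},\quad h_1aD^m,\quad caD^m,\quad fD^m.
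\]

\emph{Step 3: two more $d_9$-differentials.}
Let $n\equiv0$, and multiply the differentials
\[
d_{11}(h_1dD^{n+6})=h_1^2D^n,\qquad d_{13}(2h_2D^{n+9})=dD^n
\]
by $a$. Both sources become zero: $2a=0$, and $\widehat E_5$ vanishes in filtrations divisible by $4$. So $h_1^2aD^n$ and $daD^n$ are hit by shorter differentials. By \eqref{eq:tposs} and Step 2, these must be
\[
d_9(fD^{n+5})=h_1^2aD^n,\qquad d_9(bD^{n+6})=daD^n.
\]
The classes still unaccounted for are
\[
aD^{4m},\ \ fD^{4m},\ \ h_1^2aD^{4m+2},\ \ h_1aD^{4m+3},\qquad
caD^{4m+1},\ \ caD^{4m+2},\ \ fD^{4m+2},\ \ fD^{4m+3}.
\]

\emph{Step 4: the remaining $d_{11}$-differentials.}
Let $n\equiv1,2$. The class $caD^n$ is not hit by a $d_9$, and its other possible source $h_1aD^{n+11}$ is gone. No class $bD^m$ remains. So $caD^n$ hits either $fD^{n-7}$ by a $d_{11}$ or $fD^{n-12}$ by a $d_{19}$.

For $n\equiv1$ the second target is gone, so the $d_{11}$ occurs. This removes all the classes $fD^{4m+2}$. The second target is then also gone for $n\equiv2$, so the $d_{11}$ occurs there too.

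\emph{Step 5: the long differentials.}
Only the first four families remain. By \eqref{eq:tposs}, the possible differentials among them are the arrows
\[
aD^n\xrightarrow{d_{13}}fD^{n-8}\xrightarrow{d_{17}}h_1^2aD^{n-18}\xrightarrow{d_{23}}h_1aD^{n-33}\xrightarrow{d_{23}}aD^{n-48}\qquad(n\equiv0).
\]
Each class is the source or the target of exactly one nonzero differential. So along each chain the arrows are alternately zero and nonzero. The last arrow is $a$ times the differential on $h_1D^{n-33}$, and no other arrow hits $aD^{n-48}$. By Proposition~\ref{prop:d13}, it is nonzero exactly when $8\mid n$. Hence the second and fourth arrows occur for $n\equiv0\pmod8$, and the first and third occur for $n\equiv4\pmod8$.
\end{proof}

\subsection{Summary of differentials}

The conventions are those of Table~\ref{tab:int}.

\begin{table}[H]
\small
\caption{$(*-\sigma_i)$-graded differentials}\label{tab:tw}
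$\begin{array}{rllllc}
\toprule
r&\text{source}&\text{target}&n&l&\text{step}\\
\midrule
5&aD^n&gh_2aD^{n-3}&1\ (2)&0&2\\
 &h_2aD^n&gh_2^2aD^{n-3}&1\ (2)&0&2\\
 &bD^n&gh_1^2aD^{n-2}&1\ (2)&0&2\\
\midrule
9&h_1aD^n&g^2caD^{n-6}&1,2\ (4)&0,1&1\\
 &aD^n&g^2bD^{n-6}&2\ (4)&0,1&2\\
 &fD^n&g^2h_1^2aD^{n-5}&1\ (4)&0,1&3\\
 &bD^n&g^2daD^{n-6}&2\ (4)&0,1&3\\
\midrule
11&daD^n&g^3h_1aD^{n-6}&2\ (4)&0,1,2&1\\
 &caD^n&g^3fD^{n-7}&1,2\ (4)&0,1,2&4\\
\midrule
13&aD^n&g^3fD^{n-8}&4\ (8)&0,1,2&5\\
17&fD^n&g^4h_1^2aD^{n-10}&0\ (8)&0,\dots,3&5\\
23&h_1^2aD^n&g^6h_1aD^{n-15}&2\ (8)&0,\dots,5&5\\
 &h_1aD^n&g^6aD^{n-15}&7\ (8)&0,\dots,5&5\\
\bottomrule
\end{array}$
\end{table}

\section{\texorpdfstring{The $E_\infty$-pages}{The E-infinity pages}}\label{sec:Einf}

We now apply Lemma~\ref{lem:compare}. In both gradings the $Q_8$-HFPSS has $E_{24}=E_\infty$. This page is $D^8$-periodic and vanishes in filtrations $\geq23$.

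\emph{Positive filtration.} The page is made up of two kinds of classes.
\begin{itemize}
\item The targets in Table~\ref{tab:int} or Table~\ref{tab:tw}, with the exponent of $g$ replaced by each entry of the column $l$. Each contributes a copy of $\F_4$, except that $h_2D^{2m}$ contributes $\W/4$.
\item The targets of $d_3$ in filtrations $1$ and $2$. For each $n\in\Z$ these are $\F_4\ps j\{jh_1D^n,\ jh_1^2D^n\}$ in the integer grading, and $\F_4\ps j\{jeD^n,\ jfD^n\}$ in the twisted grading.
\end{itemize}

\emph{Filtration zero.} The center of $Q_8$ acts on $\pi_{2m}\E$ by $(-1)^m$, so only stems divisible by $4$ occur.
\begin{itemize}
\item In stem $8n$ of the integer grading, the survivors form the submodule
\[
\bigl(8/\gcd(n,8),\ j\bigr)D^n\subset\W\ps jD^n.
\]
\item In stem $8n$ of the twisted grading, all of $H^0$ survives, because $\widehat H^0$ consists of $d_3$-boundaries.
\item In stem $8n+4$ of either grading, exactly $2H^0$ survives. Indeed, the Tate permanent cycles are $2\widehat H^0$, and every additive norm lies in $2H^0$ because the center acts trivially.
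\end{itemize}

Together with Lemma~\ref{lem:descent} and Theorem~\ref{thm:ext}, this completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\end{document}
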